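# Quasinormal modes of fields of arbitrary spin in $D$-dimensional de Sitter spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the complete quasinormal (QN) spectrum of bosonic and fermionic fields of arbitrary Young symmetry in $D$-dimensional de Sitter spacetime. We first prove that, for any invariant linear system implying a wave equation, the trace of the time evolution over the QN modes is a Harish-Chandra character. From this we obtain a closed formula for the frequencies and multiplicities in each angular momentum sector. It holds for every mass, and for massless and partially massless gauge fields. We also determine when the modes have partners with a factor linear in time. For the gauge fields this happens exactly when $D$ is odd.

## 1 Introduction

The static patch of de Sitter spacetime is one of the few regions with a horizon in which the decay of classical fields can be calculated exactly. The decay is governed by the QN modes, which are regular at the origin and outgoing at the cosmological horizon. Their frequencies also enter the one-loop corrections to the de Sitter entropy [1].

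The early calculations used separation of variables. They gave the frequencies of scalar, electromagnetic and gravitational perturbations [2], and of the Dirac field in three and four dimensions [3]. López-Ortega [4] solved the Dirac equation in every dimension and left open the Proca and Rarita–Schwinger fields. For the scalar field, Hintz and Xie [5] proved that the known list is complete.

A second method generates towers of modes from a few lowest ones by means of the isometries. It was introduced for scalars in Ref. [6] and extended to massive vectors and spinors in Ref. [7]. The closest work to ours is that of Sun [8]. He constructed the modes of totally symmetric bosonic fields, massive and massless, and found that their generating function equals a Harish-Chandra character of $SO(1,D)$. Law [9] resolved the modes of symmetric tensors by angular momentum.

Anninos, Denef, Law and Sun [1] state that the relation with characters holds for every representation, and the characters themselves are known [10, 11, 12]. To our knowledge, however, the relation has been derived from the field equations only case by case. These cases do not include general higher-spin fermions, partially massless fields or tensors of mixed symmetry.

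Here we prove the relation for all invariant systems at once, including the fact that no modes are missed (Theorem 1). We then give the spectrum of fields of any spin in closed form (Theorems 2 and 3). Finally we determine the Jordan structure of the time evolution, which the character does not detect (Theorem 4).

The representation theory that we use is classical. Its main ingredients are Casselman's Jacquet module [13] and the character theorem of Hecht and Schmid [14]. Describing a field by the module of its derivatives at a point is an idea from the unfolded formulation of higher-spin fields; see Ref. [11].

In Sect. 2 we give the field equations and the known results that we need. In Sect. 3 we calculate the QN spectrum, and in Sect. 4 we discuss examples. In Appendix A we identify the representation carried by each field. In Appendix B we decompose the characters by angular momentum.

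## 2 Field equations in $D$-dimensional de Sitter spacetime

We take $D=d+1\ge3$ and unit de Sitter radius, and write
$$ds^2=-dt^2+e^{2t}dX^2,\qquad x=e^tX,\qquad r=|x|. \tag{1}$$
The static patch is $r<1$, with static time $t_s=t-\frac12\ln(1-r^2)$. The coordinates $(t,x)$ are regular on the future horizon $r=1$. All components refer to the frame $e_0=\partial_t|_X$, $e_i=e^{-t}\partial/\partial X^i$. This frame is invariant under the Killing vectors
$$T=\partial_t|_x,\qquad P_i=\partial/\partial X^i,\qquad [T,P_i]=P_i. \tag{2}$$

Let $\psi$ be a tensor or tensor-spinor field with values in a finite-dimensional representation $V$ of the Lorentz group. An *invariant system* is a set of covariant linear equations for $\psi$ with constant coefficients, which has among its differential consequences an equation $F(\Box)\psi=0$ with $F$ a nonzero polynomial.

We denote by $Q_\omega$ the space of solutions that are smooth for $r\le1$ and are annihilated by a power of $T+i\omega$, and we put $Q=\bigoplus_\omega Q_\omega$. If $Q_\omega\neq0$, then $\omega$ is a QN frequency of multiplicity $\dim Q_\omega$. Since $e^{-i\omega t}=e^{-i\omega t_s}(1-r^2)^{-i\omega/2}$, smoothness at $r=1$ is the outgoing condition, in the precise form used in Refs. [5, 15].

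### 2.1 Fields of arbitrary spin

Let $n=\lfloor d/2\rfloor$, and let $Y$ be a Young diagram with at most $n$ rows and $|Y|$ boxes. A boson is a traceless tensor of symmetry $Y$ satisfying
$$\big(\Box-\Delta(d-\Delta)-|Y|\big)\psi=0,\qquad \nabla\cdot\psi=0. \tag{3}$$
A fermion is a $\gamma$-traceless tensor of symmetry $Y$, with one Dirac index, satisfying
$$(\gamma^a\nabla_a-m)\psi=0,\qquad \nabla\cdot\psi=0,\qquad \Delta=\tfrac d2\pm im. \tag{4}$$
The divergence is taken on any index. The mass may be complex. We put $\nu=\Delta-d/2$ and choose the root with $\operatorname{Re}\nu\ge0$. Gauge fields obey these equations, for special values of $\Delta$, in the transverse traceless gauge.

The spin is the highest weight $\sigma=(\sigma_1,\dots,\sigma_n)$ of ${\rm Spin}(d)$ equal to $Y$ for bosons and to $Y+(\frac12,\dots,\frac12)$ for fermions. For even $d$ the last entry can have either sign, and $\bar\sigma$ denotes the weight with this sign reversed. For odd $d$ we put $\bar\sigma=\sigma$.

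The set of spins of the field is $\Sigma=\{\sigma,\bar\sigma\}$ for bosons and $\Sigma=\{\sigma\}$ for fermions. For a fermion with $d$ even, the sign of $\sigma_n$ is fixed by the sign of $m$ and the choice of gamma matrices.

### 2.2 Local observables

Let $\mathcal M$ be the space of linear combinations of $\psi$ and its derivatives at the point $t=X=0$, modulo the field equations and their derivatives. Its dual is the space of formal power series solutions at that point.

The complexified isometry algebra $\mathfrak g$ acts on $\mathcal M$. The Lorentz group acts through finite-dimensional representations, so its action extends to ${\rm Spin}(D,\mathbb C)$. Conjugation by $\exp(i\pi T/2)$ carries the complexified Lorentz algebra to the complexified Lie algebra of the maximal compact subgroup $K={\rm Spin}(D)$ of $G={\rm Spin}_0(1,D)$. It fixes $T$ and the rotations, and only rescales the $P_i$. In this way $\mathcal M$ becomes a $(\mathfrak g,K)$-module.

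The equation $F(\Box)\psi=0$ eliminates all time derivatives above a fixed order. Hence $\mathcal M$ is finitely generated over the polynomial ring $\mathbb C[P_1,\dots,P_d]$. The same equation bounds the $K$-content of $\mathcal M$ by finitely many copies of (harmonic polynomials)$\,\otimes V^*$, so each $K$-type has finite multiplicity. Thus $\mathcal M$ is a Harish-Chandra module.

For any Harish-Chandra module $\mathcal N$ we write $\Theta_{\mathcal N}$ for the character of its contragredient.

### 2.3 Principal series

Let $I(\sigma,\Delta)$ be the module of $K$-finite fields of spin $\sigma$ and conformal weight $\Delta$ on $S^d$. We use the following standard facts [10, 16].

**(P1)** Its $K$-types occur once each. They are the weights $\mu$, with $\mu_i-\sigma_1\in\mathbb Z$, such that
$$\mu_1\ge\sigma_1\ge\dots\ge\mu_n\ge|\sigma_n|\quad(d\text{ even}),\qquad \mu_1\ge\sigma_1\ge\dots\ge\sigma_n\ge|\mu_{n+1}|\quad(d\text{ odd}).$$

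**(P2)** The algebra $\mathfrak g$ connects two different $K$-types only if they are of the form $\mu$ and $\mu+1_i$, where $1_i$ is the $i$th unit vector. When both occur, the transition $\mu\to\mu+1_i$ is nonzero if and only if $\Delta+\mu_i+1-i\ne0$. The reverse transition is nonzero if and only if $d-\Delta+\mu_i+1-i\neq0$.

**(P3)** The infinitesimal character is $(\nu,\hat\sigma_1,\dots,\hat\sigma_n)$, where $\hat\sigma_i=\sigma_i+\frac d2-i$. For a suitable convention on the sign of $\sigma_n$,
$$\Theta_{I(\sigma,\Delta)}(ge^{tT})=\frac{q^{\Delta}\chi_\sigma(g)+q^{d-\Delta}\chi_{\bar\sigma}(g)}{\det(1-qg)},\qquad q=e^{-t}<1. \tag{5}$$
Here $g\in{\rm Spin}(d)$, $\chi_\sigma$ is the character of $\sigma$, and the determinant is taken on $\mathbb R^d$.

In Appendix A we prove that, for the systems (3) and (4),
$$\mathcal M\cong\bigoplus_{\sigma\in\Sigma}I(\sigma,\Delta). \tag{6}$$
There is one exceptional case, in which $\Sigma$ has two elements and $\nu=0$. The two sides of (6) then still have the same character.

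## 3 Quasinormal frequencies

### 3.1 General invariant systems

We first show that every mode is polynomial in $X$. Suppose that $(\Box-c)\psi=0$. In our frame this equation reads $e_0^2\psi=\sum_ie_i^2\psi$ plus lower order terms with constant coefficients. In the coordinates $(t,x)$ we have $e_0=T+x^i\partial_i$ and $e_i=\partial_i$.

Using any positive Hermitian form on $V$, put $E=|\psi|^2+|e_0\psi|^2+\sum_i|e_i\psi|^2$. Then
$$TE=\partial_i\big(2\operatorname{Re}\langle e_0\psi,e_i\psi\rangle-x^iE\big)+O(E). \tag{7}$$
The radial component of the vector in parentheses is nonpositive at $r=1$. Hence $\int_{r\le1}E\,d^dx$ grows at most at a fixed exponential rate, and $\operatorname{Im}\omega$ is bounded above for solutions $e^{-i\omega t}u(x)$.

Any nonzero element of $Q_\omega$ yields a nonzero solution of this form, with $c$ a root of $F$, if we apply factors $T+i\omega$ and $\Box-c$ to it. The QN frequencies of an invariant system therefore satisfy $\operatorname{Im}\omega\le C$.

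By (2), $P_i$ maps $Q_\omega$ to $Q_{\omega+i}$. All sufficiently high derivatives of a mode with respect to $X$ thus vanish, and the mode is a polynomial in $X$.

Conversely, consider the solutions that are polynomial in $X$ of degree less than $j$. For them $F(\Box)\psi=0$ is a finite system of linear ordinary differential equations in $t$ with entire coefficients. They form a finite-dimensional space that is invariant under $T$, so they belong to $Q$. The same system shows that a formal solution which is polynomial in $X$ converges.

Let $\mathfrak n$ be the span of the $P_i$. For a module $\mathcal N$ that is finitely generated over $\mathbb C[P]$, let $Q(\mathcal N)$ be the space of linear functionals that vanish on $\mathfrak n^j\mathcal N$ for some $j$. We have shown that
$$Q=Q(\mathcal M). \tag{8}$$
The right side is the Jacquet module [13]. By the Artin–Rees lemma, if $\mathcal N'\subset\mathcal N$, then every element of $Q(\mathcal N')$ extends to an element of $Q(\mathcal N)$. Hence $\mathcal N\mapsto Q(\mathcal N)$ is an exact contravariant functor.

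This takes care of gauge symmetries. Suppose that a parameter $\xi$ obeys an invariant system, and that a covariant operator $\xi\mapsto\delta\psi$ maps formal solutions to formal solutions. It induces a map $\mathcal M_\psi\to\mathcal M_\xi$ whose kernel $\mathcal M_{\rm inv}$ consists of the gauge-invariant observables. By exactness,
$$Q_\psi/\delta Q_\xi=Q(\mathcal M_{\rm inv}). \tag{9}$$
In particular, a mode that is pure gauge for some smooth solution $\xi$ already lies in $\delta Q_\xi$.

We now count the modes. The space $\mathfrak n^j\mathcal N/\mathfrak n^{j+1}\mathcal N$ is a quotient of ${\rm Sym}^j\mathfrak n\otimes\mathcal N/\mathfrak n\mathcal N$. Thus the values of $i\omega$ lie in finitely many progressions with unit step, and their multiplicities are finite and grow at most polynomially.

The theorem of Hecht and Schmid [14], formerly Osborne's conjecture, states the following. If $a\in{\rm Spin}(d)\times\exp(\mathbb RT)$ is regular and ${\rm Ad}\,a$ contracts $\mathfrak n$, then the character of a Harish-Chandra module $\mathcal N$ at $a$ equals
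$$\frac{\sum_i(-1)^i\operatorname{tr}\big(a\,|\,H_i(\mathfrak n,\mathcal N)\big)}{\det(1-{\rm Ad}\,a\,|\,\mathfrak n)}. \tag{10}$$
We take $a=(ge^{tT})^{-1}$ with $t>0$. The homology is that of the Koszul complex $\mathcal N\otimes\Lambda^i\mathfrak n$. It is finite-dimensional and is annihilated by $\mathfrak n$, so it does not change when $\mathcal N$ is replaced by its $\mathfrak n$-adic completion $Q(\mathcal N)^*$.

We take the Euler characteristic of the completed complex in each generalized eigenspace of $T$. This shows that (10) is the trace of $a$ on $Q(\mathcal N)^*$, which is the trace of $ge^{tT}$ on $Q(\mathcal N)$. We have proved the following result.

**Theorem 1.** *For every invariant system, $Q$ is exactly the space of solutions that are polynomial in $X$. For $t>0$ and $g\in{\rm Spin}(d)$,*
$$\sum_\omega\operatorname{tr}(g\,|\,Q_\omega)\,e^{-i\omega t}=\Theta_{\mathcal M}(ge^{tT}), \tag{11}$$
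*where the right side is extended by continuity to nonregular $g$. In a gauge theory the same formula holds for the modes modulo gauge, with $\mathcal M_{\rm inv}$ in place of $\mathcal M$.*

### 3.2 Massive fields

An angular momentum sector is labelled by a highest weight $\ell$ of ${\rm Spin}(d)$ with $\ell_1-\sigma_1\in\mathbb Z$. Put $n'=\lfloor(d-1)/2\rfloor$. For odd $d$, put $\sigma_{n+1}=\ell_{n+1}=0$. Define
$$a_0=\infty,\qquad a_i=\min(\sigma_i,\ell_i)\quad(1\le i\le n'),\qquad b_i=\max(|\sigma_{i+1}|,|\ell_{i+1}|)\quad(0\le i\le n').$$
We call $k=(k_0,\dots,k_{n'})$ *allowed* if
$$0\le k_i\le a_i-b_i\quad\text{for all }i, \tag{12}$$
where the $k_i$ are integers, except that $k_n\in\frac12\mathbb Z$ when $d$ is odd. We write $|k|=\sum_ik_i$ and $\|\sigma-\ell\|=\sum_{i=1}^n|\sigma_i-\ell_i|$.

In Appendix B we show that
$$\frac{\chi_\sigma(g)}{\det(1-qg)}=\sum_\ell\chi_\ell(g)\sum_{k\ \rm allowed}q^{\|\sigma-\ell\|+2|k|}. \tag{13}$$
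Combining (5), (6), (11) and (13), we obtain the spectrum.

**Theorem 2.** *For every $D\ge3$, every $Y$ and every mass, the QN frequencies of the systems (3) and (4) in the sector $\ell$ are*
$$i\omega=\Delta+\|\sigma-\ell\|+2|k|, \tag{14}$$
$$i\omega=d-\Delta+\|\bar\sigma-\ell\|+2|k|. \tag{15}$$
*Each $\sigma\in\Sigma$ and each allowed $k$ contribute one multiplet of type $\ell$ to (14) and one to (15). There are no other modes.*

### 3.3 Gauge fields

Choose a row $p$, with $1\le p\le n'$, and a number $s$ such that
$$|\sigma_{p+1}|\le s<\sigma_p,\qquad \sigma_p-s\in\mathbb Z.$$
Let $\sigma'$ be $\sigma$ with $\sigma_p$ replaced by $s$. The gauge field and its parameter have spins $\sigma$ and $\sigma'$, and weights
$$\Delta=d+s-p,\qquad \Delta'=d+\sigma_p-p. \tag{16}$$
The field is massless if $s=\sigma_p-1$ and partially massless otherwise [11, 17].

We first find its gauge-invariant observables. By (P2), the $K$-types with $|\mu_{p+1}|>s$ form a submodule $U\subset I(\sigma,\Delta)$. Likewise, those with $\mu_p\ge\sigma_p$ form a submodule $U'\subset I(\sigma',\Delta')$.

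By (P1), the $K$-types of $U'$ are exactly those of $I(\sigma,\Delta)$ that are not in $U$. By (P2), $U'$ is generated by the copy of $V$ that it contains. The two infinitesimal characters agree, because they differ by the exchange of $\nu$ and $\hat\sigma_p$.

The extension property of Appendix A now gives a homomorphism from $I(\sigma,\Delta)$ onto $U'$. For even $d$, the equality of infinitesimal characters forces $\sigma_n$ and $\sigma'_n$ to have the same sign. For fermions this fixes the sign of the mass of the parameter. Comparing $K$-types, we get the exact sequence
$$0\to U\to I(\sigma,\Delta)\to U'\to0. \tag{17}$$

By (6), this homomorphism is a covariant operator $\delta\psi=\nabla^{\sigma_p-s}\xi+\dots$ between solutions. It is unique up to normalization for each $\sigma\in\Sigma$, since $V$ occurs once in $I(\sigma',\Delta')$. It is therefore the usual gauge transformation, and $\mathcal M_{\rm inv}$ is the sum over $\Sigma$ of the modules $U$.

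We claim that $Q(U)$ is counted by the part of the lists (14) and (15) that satisfies
$$k_p<a_p-s\ \ \text{in (14)},\qquad k_p>s-b_p\ \ \text{in (15)}. \tag{18}$$
We use induction on $p$. For this purpose we also admit $p=0$, with $s\ge\sigma_1$, $\Delta=d+s$ and $U$ defined by $\mu_1>s$.

For $p=0$, (P1) and (P2) show that $I(\sigma,\Delta)/U$ is the irreducible finite-dimensional module with highest weight $(s,\sigma)$, up to the sign of the last entry. Its modes are among those of $I(\sigma,\Delta)$, so the lowest ones have $i\omega=-s$ and type $\bar\sigma$. By formula (22) of Appendix B, they are counted by the terms of (15) with $k_0\le s-b_0$. Removing these terms gives (18).

Now let $p\ge1$. The pair $(\sigma',\Delta')$ is itself of the form (16), with row $p-1$ and with $\sigma_p-1$ in place of $s$. The corresponding submodule is $U'$. By (17), it suffices to match the terms for $\sigma$ that violate (18) with the terms for $\sigma'$ that satisfy the corresponding inequalities.

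In (14), put $h_i=a_i-k_i$ for $i\ge1$. Condition (12) becomes
$$\sigma_i\ge h_i\ge|\sigma_{i+1}|,\qquad \ell_i\ge h_i\ge|\ell_{i+1}|, \tag{19}$$
and the frequency is
$$i\omega=\Delta+\sum_{i=1}^{n'}(\sigma_i+\ell_i-2h_i)+2k_0+c.$$
Here $c=0$ for odd $d$, and $c$ depends only on $\sigma_n$ and $\ell_n$ for even $d$.

The violating terms for $\sigma$ are those with $h_p\le s$. The retained terms for $\sigma'$ are those with $h_{p-1}\ge\sigma_p$, with no restriction if $p=1$. By (19), these are the same values of $h$. The frequencies agree because $\Delta+\sigma_p=\Delta'+s$.

In (15), put instead $h_i=b_i+k_i$ for $i\ge0$. Then (19) holds again, with $\sigma_0=\ell_0=\infty$, and
$$i\omega=d-\Delta-\sum_{i=1}^{n'}(\sigma_i+\ell_i)+2\sum_{i=0}^{n'}h_i+c',$$
with $c'$ of the same kind as $c$. Once more the violating terms for $\sigma$ have $h_p\le s$, and the retained terms for $\sigma'$ have $h_{p-1}\ge\sigma_p$. The two sets and their frequencies coincide. This completes the induction.

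**Theorem 3.** *For the bosonic or fermionic gauge field (16), the QN spectrum modulo gauge transformations is, with multiplicities, the part of (14) and (15) that satisfies (18).*

### 3.4 Secular modes

When $T$ is not diagonalizable on $Q_\omega$, there are solutions $e^{-i\omega t}(u_1+tu_0)$ with $u_0\ne0$. We call them secular modes. To treat massive and gauge fields together, let $U$ be any nonzero submodule of $I=I(\sigma,\Delta)$.

In the flat chart of $S^d$, an element of $I$ is a function $f(X)$ with values in the space of $\sigma$. On it $P_i=\partial_i$ and $T=-X\cdot\partial-\Delta$. We have [16]
$$f(X)=|X|^{-2\Delta}\,w(X/|X|)\,\tilde f(X/|X|^2).$$
Here $\tilde f$ is the same field in the chart centred at infinity, up to a fixed reflection of its argument. It is real analytic and tends to zero at infinity. The set of $\tilde f$ with $f\in U$ is closed under differentiation.

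The matrix $w(y)$ represents, in $\sigma$, the Clifford product of the unit vector $y$ with a fixed unit vector. The entries of $w$ and $w^{-1}$ are polynomials on the unit sphere with parity $(-1)^{2\sigma_1}$.

Let $\tilde f_j$ be the Taylor term of degree $j$ of $\tilde f$ at the origin. Its coefficients are functionals on $I$, and they are eigenvectors of $T$ with $i\omega=\Delta+j$.

Next, let $A$ be a homogeneous polynomial of degree $N$ with values in the dual space. For large $R$, the integral $\int_{|X|<R}\langle A,f\rangle\,d^dX$ has an expansion in a constant, the powers $R^{N-2\nu-j}$ and $\ln R$. Let $\Phi_A(f)$ be the constant term and $\Psi_A(f)$ the coefficient of $\ln R$. Integration by parts gives
$$(T+d-\Delta+N)\Phi_A=\Psi_A,\qquad \Psi_A(f)=\int_{S^{d-1}}\langle A,w\tilde f_{N-2\nu}\rangle, \tag{20}$$
where $\Psi_A=0$ unless $N-2\nu$ is a nonnegative integer.

The $P_i$ lower $j$, and they lower $N$ up to Taylor coefficients. All these functionals therefore lie in $Q(I)$. They are continuous and linearly independent on smooth fields, in which $I$ is dense. By (5) and (11) they span $Q(I)$, and by exactness their restrictions span $Q(U)$.

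It follows that the Jordan blocks have size at most two. One of size two occurs if and only if some $\Psi_A$ is nonzero on $U$. The integrand in (20) has parity $(-1)^{2\nu+2\sigma_1}$, so this requires $\nu-\sigma_1\in\mathbb Z$.

Suppose conversely that $\nu-\sigma_1\in\mathbb Z$. For every even $j$ there is an $f\in U$ for which $\tilde f_j$ has nonzero mean on the sphere. Otherwise $(\partial_i\partial_i)^{j/2}\tilde f$ would vanish at the origin for all $f\in U$. By differentiation and analyticity it would then vanish identically. But a polyharmonic function that tends to zero at infinity is zero, which contradicts $U\neq0$.

For large $j$, the parity allows us to choose $A$ of degree $j+2\nu$ that equals $(w^{-1})^{\mathsf T}v$ on the sphere, for any constant $v$. Then $\Psi_A(f)=\langle v,\int\tilde f_j\rangle$, which is nonzero for a suitable $v$. For the weights (16), $\nu-\sigma_1$ is an integer exactly when $d$ is even. We conclude:

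**Theorem 4.** *Leave aside the exceptional case of (6). On the modes of Theorem 2, and on the modes modulo gauge of Theorem 3, the Jordan blocks of $T$ have size at most two. Secular modes exist if and only if $\Delta-\frac d2-\sigma_1\in\mathbb Z$. In particular, a fermion of real mass has none, and a gauge field has them if and only if $D$ is odd.*

## 4 Discussion

For the Dirac field take $\sigma=(\frac12,\dots,\frac12)$ and $\ell=(l+\frac12,\frac12,\dots,\pm\frac12)$. Theorem 2 gives
$$i\omega=\tfrac d2+l+2k+im,\qquad i\omega=\tfrac d2+l+1+2k-im,\qquad k=0,1,2,\dots,$$
together with the same values for $m\to-m$. The first pair is the result of Ref. [4], and the second belongs to the opposite sign of the angular eigenvalue used there. The case $m=0$ needs no separate treatment, in even or in odd dimensions.

Table 1 lists further cases for $D\ge5$, including the two fields left open in Ref. [4]. In it $k\ge0$, $l\ge1$, and $\Delta_\pm$ stands for $\Delta$ and $d-\Delta$. Omitted entries of $\ell$ are $0$ for bosons and $\frac12$ for fermions. For even $d$, a fermionic sector includes both signs of $\ell_n$, which alternate with $k$. A bosonic sector with $\ell_n\ne0$ occurs with both signs.

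**Table 1.** De Sitter QN frequencies.

| Field | Sector $\ell$ | $i\omega$ |
|---|---|---|
| Proca | $(0)$ | $\Delta_\pm+1+2k$ |
| | $(l)$ | $\Delta_\pm+l-1+2k,\quad\Delta_\pm+l+1+2k$ |
| | $(l,1)$ | $\Delta_\pm+l+2k$ |
| Massive Rarita–Schwinger | $(\frac12)$ | $\Delta_\pm+1+k$ |
| | $(l+\frac12)$ | $\Delta_\pm+l-1+k,\quad\Delta_\pm+l+1+k$ |
| | $(l+\frac12,\frac32)$ | $\Delta_\pm+l+k$ |
| Massless gravitino | $(l+\frac12)$ | $l+d-\frac32+k,\quad l+\frac32+k$ |
| | $(l+\frac12,\frac32)$ | $l+d-\frac12+k,\quad l+\frac12+k$ |
| Massless boson of spin $S\ge1$ | $(l,j)$, $\ l\ge S\ge j$ | $l+j+d-2+2k,\quad l-j+2+2k$ |

For $S=1$ and $S=2$, the last row reproduces the electromagnetic and gravitational frequencies of Refs. [2, 4], which were obtained from gauge-invariant master equations.

For the gravitino in $D=4$, Theorem 3 gives $i\omega=\ell+1+k$ twice for each $\ell\ge\frac32$. The sum over these modes is $2(4q^{5/2}-2q^{7/2})/(1-q)^3$. This agrees with the discrete series characters of Ref. [12].

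Theorem 3 also decides mode stability. Let $p<n$. In (15) we have $\|\bar\sigma-\ell\|\ge b_p-|\sigma_{p+1}|$ and $k_p\ge\max(0,s+1-b_p)$. Hence
$$i\omega\ge p+1-|\sigma_{p+1}|.$$
Equality holds for $k=0$ when $\ell$ is obtained from $\bar\sigma$ by raising the modulus of entry $p+1$ to $s+1$. The frequencies (14) are all damped. Such a gauge field therefore has a gauge-invariant mode that does not decay if and only if $|\sigma_{p+1}|\ge p+1$. For $p=n$, both families start at $i\omega=\Delta>0$.

Theorem 3 does not list gauge symmetries in the row $p=d/2$, such as that of gravity in $D=3$, although Theorem 1 applies to them. Our method needs the full de Sitter group. It remains to find how the secular modes of Theorem 4 split when a small black hole breaks this symmetry.

## Appendix A The module of local observables

Here we prove formula (6).

**Upper bound.** Filter $\mathcal M$ by the number of derivatives. To highest order, (3) and (4) are the massless equations in flat space. The piece with $j$ derivatives is therefore dual to a subspace of those elements of ${\rm Sym}^j\mathbb C^D\otimes V$ whose traces, or $\gamma$-traces, all vanish.

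By Pieri's rule, the symmetry types that can appear are the diagrams $Z$ with $|Y|+j$ boxes and $Z_1\ge Y_1\ge Z_2\ge\dots\ge Y_n\ge Z_{n+1}$, once each. Weyl's construction and its spinor analogue [18] give the following.

- Traceless tensors of type $Z$ vanish if the first two columns contain more than $D$ boxes. If $Z$ has at most $D/2$ rows they carry the weight $Z$, with both signs of the last entry when there are exactly $D/2$ rows. If $d=2n$ and $Z_{n+1}=1$, they carry the weight $(Z_1,\dots,Z_n)$.
- The $\gamma$-traceless tensor-spinors of type $Z$ vanish if $Z$ has more than $D/2$ rows. Otherwise they carry the weight $Z+(\frac12,\dots,\frac12)$, with both signs of the last entry for even $D$.

Summing over $j$ gives exactly the list (P1), once for each $\sigma\in\Sigma$. Thus no $K$-type occurs more often in $\mathcal M$ than on the right side of (6).

**Extension property.** Let $\mathcal N$ be a module whose $K$-types all occur in $I(\sigma,\Delta)$, and on which the Casimir operator takes the same value as on $I(\sigma,\Delta)$. Choose a copy of $V^*\cong V$ in $\mathcal N$ and regard its elements as the components of $\psi$. The action of $\mathfrak g$ then defines their derivatives.

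The divergence of $\psi$ has $K$-types with one box removed from $Y$. These are absent from $\mathcal N$, so $\nabla\cdot\psi=0$.

Write $c_d(\sigma)=\sum_i\sigma_i(\sigma_i+d-2i)$. The Casimir operator acts on $\psi$ as $-\Box+c_D(V)$, and its value is $\Delta(\Delta-d)+c_d(\sigma)$. The difference $c_D(V)-c_d(\sigma)$ is $|Y|$ for bosons and $|Y|+d/4$ for fermions. For bosons this gives (3), so the copy of $V$ extends to a homomorphism $\mathcal M\to\mathcal N$.

For fermions, assume that $V$ occurs once in $\mathcal N$. Since $\nabla\cdot\psi=0$, the tensor-spinor $\gamma^a\nabla_a\psi$ is $\gamma$-traceless. The Dirac operator therefore acts within this copy of $V$. Its square is $\Box-D(D-1)/4-|Y|$, which equals $m^2$.

- For even $d$, $V$ is irreducible and the operator is $\pm m$. A reflection reverses both this sign and that of $\sigma_n$, so one choice of $\sigma_n$ gives (4).
- For odd $d$, the operator exchanges the two chiralities. If $m\ne0$, rescaling one of them gives (4). If $m=0$, we need only $\mathcal N=I(\sigma,d/2)$. There both transitions between $\mu_{n+1}=\pm\frac12$ vanish by (P2), and (4) holds.

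In each case we again obtain a homomorphism $\mathcal M\to\mathcal N$.

**Conclusion.** For $\operatorname{Re}\nu\ge0$, (P2) shows that every transition that increases some $|\mu_i|$ is nonzero. Hence $I(\sigma,\Delta)$ is generated by $V$. If $\Sigma$ has one element, the map $\mathcal M\to I(\sigma,\Delta)$ is onto, and the upper bound makes it an isomorphism.

If $\Sigma$ has two elements and $\nu\neq0$, we embed $V$ diagonally in $I(\sigma,\Delta)\oplus I(\bar\sigma,\Delta)$. The central Pfaffian element acts on the summands by opposite nonzero multiples of $\nu\prod_i\hat\sigma_i$. Thus $V$ generates the sum, and the same argument applies.

In the exceptional case we take $\mathcal N=I(\sigma,\frac d2+\epsilon)$ over the ring $\mathbb C[\epsilon]/(\epsilon^2)$. The Casimir operator is still a scalar, since it depends only on $\nu^2$. The Pfaffian is a nonzero multiple of $\epsilon$, so $V$ generates $\mathcal N$ and $\mathcal M\cong\mathcal N$. Its character is twice that of $I(\sigma,\frac d2)$. By (5), this is the character of the right side of (6).

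## Appendix B Decomposition by angular momentum

Let $z_j^{\pm1}$, $1\le j\le n$, be the eigenvalues of $g$, together with $1$ for odd $d$. The numerator in Weyl's formula for $\chi_\sigma$ is $\det(z_j^{\hat\sigma_i}+\eta z_j^{-\hat\sigma_i})$. Here $\eta=-1$ for odd $d$, and we average over $\eta=\pm1$ for even $d$.

The multiplicity of $\chi_\ell$ in the left side of (13) is the coefficient of $z^{\hat\ell}$ in this numerator divided by $\det(1-qg)$. We use
$$\frac1{(1-qz)(1-q/z)}=\frac1{1-q^2}\sum_{j\in\mathbb Z}q^{|j|}z^j.$$
The multiplicity is then
$$(1-q^2)^{-n}\det G(\hat\sigma_i,\hat\ell_j),\qquad G(a,b)=q^{|a-b|}+\eta\,q^{|a+b|},$$
divided by $1-q$ for odd $d$ and averaged over $\eta$ for even $d$.

For $a,b\ge0$ we have $G(a,b)=u(\min(a,b))\,v(\max(a,b))$, with $u(a)=q^{-a}+\eta q^a$ and $v(a)=q^a$. Let $\alpha_i$ and $\beta_i$ be the smaller and the larger of $|\hat\sigma_i|$ and $|\hat\ell_i|$. The formula for minors of single-pair kernels [19] says that the determinant vanishes unless $\alpha_i>\beta_{i+1}$ for all $i<n$. In that case it equals
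$$v(\beta_1)\,u(\alpha_n)\prod_{i<n}\big[u(\alpha_i)v(\beta_{i+1})-u(\beta_{i+1})v(\alpha_i)\big].$$
Since $\alpha_i-\beta_{i+1}=a_i-b_i+1$, this is
$$q^{\sum_i(\beta_i-\alpha_i)}\,(1+\eta q^{2\alpha_n})\prod_{i<n}\big(1-q^{2(a_i-b_i+1)}\big). \tag{21}$$
If $\sigma_n\ell_n<0$ there is an extra factor $\eta$, because $G(-a,b)=\eta G(a,b)$.

The factor $(1-q^2)^{-n}$ turns the product into the sums over $k_1,\dots,k_{n-1}$ and supplies the sum over $k_0$. For odd $d$, the factor $(1-q^{2\alpha_n})/(1-q)$ is the sum over $k_n$. For even $d$, the average over $\eta$ gives $1$ if $\sigma_n\ell_n\ge0$ and $q^{2\alpha_n}$ otherwise. In all cases the overall power is $q^{\|\sigma-\ell\|}$, which proves (13).

Now take the irreducible finite-dimensional representation of $\mathfrak g$ whose lowest modes have $i\omega=-s$ and type $\sigma$. Its Weyl denominator is that of ${\rm Spin}(d)$ times $q^{-d/2}\det(1-qg)$. Its numerator has one more row, with $\hat\sigma_0=s+\frac d2$, and one more column, with entries
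$$u(\hat\sigma_i)=\lim_{b\to\infty}q^{-b}G(\hat\sigma_i,b).$$
The same formula for minors applies. The previous multiplicity is multiplied by $q^{-s}(1-q^{2(s-b_0+1)})$ if $b_0\le s$, and by zero otherwise. The multiplicity of $\chi_\ell$ is therefore
$$\sum_{k\ {\rm allowed},\ k_0\le s-b_0}q^{-s+\|\sigma-\ell\|+2|k|}. \tag{22}$$
For integer weights this is the branching rule of Tsukamoto [20].
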